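\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{remark}{Remark}
\theoremstyle{definition}
\newtheorem{example}{Example}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\newcommand{\EX}{\mathbf{E}}
\newcommand{\PX}{\mathbf{P}}
\newcommand{\IND}[1]{\mathbf{1}_{\{#1\}}}
\newcommand{\av}[2]{\langle #1\rangle_{#2}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cT}{\mathcal{T}}

\begin{document}
\title{The Size of Optimal Codes for Pure-State Channels\\ up to a Factor $1+o(1)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The largest size of a block code with a given error probability is determined up to a factor $1+o(1)$ for classical-quantum channels whose outputs are linearly independent pure states, under either a symmetry or a non-lattice assumption. The result covers all binary pure-state channels, phase-shift keying on the pure-loss optical channel, and almost every pure-state channel with no more input letters than output dimensions. It holds for both the maximum and the average error probability. In the non-lattice case the constant term of Strassen's expansion is given in closed form, in terms of the Shannon center and the Hessian of the mutual information at the capacity-achieving input distribution. The corresponding result is established for arbitrary coherent-state codewords under an energy constraint. Random codes with the square-root measurement are asymptotically optimal in all of these cases, whereas the meta-converse is loose by a factor of at least $e^{2}/4$ in the non-lattice case. The converse rests on a monotonicity property of Gram matrices under Schur multiplication.
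\end{abstract}
\begin{IEEEkeywords}
Channel coding, finite block length, classical-quantum channels, pure-loss channel, Gram matrix, meta-converse, Fisher information.
\end{IEEEkeywords}

\section{Introduction}\label{sec:intro}
Consider $n$ uses of a memoryless channel and fix $\epsilon\in(0,1)$. We write $N(n,\epsilon)$ for the largest size of a code whose maximum error probability is below $\epsilon$, and $\overline N(n,\epsilon)$ for the largest size of a code whose average error probability is at most $\epsilon$. For discrete memoryless channels with capacity $C$ and dispersion $V>0$, Strassen's theorem \cite{strassen,ppv} states that
\begin{align}\label{eq:strassen}
\ln N(n,\epsilon)=nC+z\sqrt{nV}+O(\ln n),\qquad z:=\Phi^{-1}(\epsilon),
\end{align}
where $\Phi$ is the standard normal distribution function. To know the size of the optimal code asymptotically, one has to continue this expansion until the remainder is $o(1)$.

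For classical channels and the average error probability, the coefficient of $\ln n$ is known for nonsingular channels \cite{thesis,tt13} and for symmetric singular ones \cite{aw}. Moulin \cite{moulin} bounded the constant term from both sides, see also \cite{yke}. His bounds are one nat apart for weakly symmetric channels and typically a few nats apart for others. They come from sharp evaluations of the random coding union bound and the meta-converse, so closing the gap requires different bounds.

Less is known for classical-quantum channels. The capacity of pure-state channels was found in \cite{hausladen}. Tomamichel and Tan \cite{tt15} established the analogue of \eqref{eq:strassen}, and Wilde, Renes, and Guha \cite{wrg} obtained second-order achievability bounds for pure-state and pure-loss channels. Cheng \cite{cheng} improved the coefficient of $\ln n$ on the achievability side. Recently Song, Wang, Tomamichel, and Fang \cite{swtf} obtained an expansion with an $O(1)$ remainder for quantum depolarizing channels. With refinements of \eqref{eq:strassen} in view, Nakibo\u{g}lu and Cheng \cite{nc} studied the mutual information near the capacity-achieving input distributions. For classical-quantum channels they proved that it decays at least quadratically, and expressed the leading coefficient through a Bogoliubov--Kubo--Mori Fisher information matrix.

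We complete the expansion for a large class of pure-state channels. Both $N(n,\epsilon)$ and $\overline N(n,\epsilon)$ turn out to be $(1+o(1))M_n$, where $M_n$ is the positive solution of
\begin{align}\label{eq:Mn}
\Tr\left[\sqrt{1+\tfrac{M_n}{1-\epsilon}\,\varsigma_n}-1\right]=\frac{M_n}{2}
\end{align}
and $\varsigma_n$ is the average output of an explicit random coding ensemble. For linearly independent states in the non-lattice case this reads
\begin{align}\label{eq:main}
\ln N(n,\epsilon)=nC+z\sqrt{nV}+\frac{V_3}{6V}(z^{2}-1)+\frac{B}{8V}z^{2}+\ln\big(4e(1-\epsilon)\big)+o(1).
\end{align}
Here $V_3$ is a third central moment and $B$ is a quadratic form determined by the Fisher information matrix of \cite{nc}, see \eqref{eq:moments} and \eqref{eq:B}. We are not aware of a published result that determines the constant term for any memoryless channel with positive dispersion used without feedback.

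The main difficulty is the converse. The success probability of a code with $M$ pure codewords is governed by the trace of the square root of a weighted Gram matrix. The relevant part of that matrix is a sum $\Gamma_0+\Gamma_1$, where $\Gamma_0$ comes from the eigenvalues of $\varsigma_n$ that are much smaller than $1/M$, and $\Gamma_1$ comes from those of order $1/M$. For a random code $\Gamma_0$ is nearly a multiple of the identity. Since the square root is concave, a code would do better if $\Gamma_0$ were small on the range of $\Gamma_1$. We show that no good code has this property. Multiplying each entry of $\Gamma_0$ by the fraction of positions at which the two codewords agree subtracts a fixed multiple of $\Gamma_1$ from it, up to small errors. On the other hand, such a multiplication cannot lower the bottom of the spectrum.

Several other ingredients are borrowed. Random codes with the square-root measurement were analyzed through their Gram matrices in \cite{hausladen,bh}, and weighted Gram matrices appear in \cite{belavkin,mochon}. The $O(n^{-1/2})$ perturbation of the input distribution, and its use as an approximate saddle point, follow Moulin \cite{moulin}.

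In \S\ref{sec:matrix} and \S\ref{sec:it}, we collect the facts we need from matrix analysis and information theory. In \S\ref{sec:general}, we prove Theorem \ref{thm:general}, which establishes \eqref{eq:Mn} under four hypotheses on the set of permitted codewords. In \S\ref{sec:finite}, we verify these hypotheses for linearly independent states, obtain \eqref{eq:main} in Theorem \ref{thm:finite}, and compare it with the meta-converse. In \S\ref{sec:boson}, we verify them for coherent states under an energy constraint and obtain Theorem \ref{thm:boson}. In \S\ref{sec:discussion}, we discuss the cases that remain open.

\section{Preliminaries on Matrix Analysis}\label{sec:matrix}
We denote the trace norm by $\|\cdot\|_1$, the Hilbert--Schmidt norm by $\|\cdot\|_2$, and the entrywise product by $\circ$. For $M\times M$ matrices we put $\tr:=\frac1M\Tr$. Scalars stand for multiples of the identity.

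Let $X$ and $Y$ be positive semi-definite matrices. We use the following standard inequalities, see \cite{bhatia,carlen,ps}:
\begin{align}
\|f(X)-f(Y)\|_2&\le K\|X-Y\|_2,\label{eq:lip}\\
\Tr\sqrt X&\le\Tr\sqrt Y+\tfrac12\Tr[Y^{-1/2}(X-Y)],\label{eq:klein}\\
\|\sqrt X-\sqrt Y\|_2^{2}&\le\|X-Y\|_1,\label{eq:ps}\\
\Tr\phi(X)&\le\sum\nolimits_y\phi(\langle y|X|y\rangle).\label{eq:peierls}
\end{align}
In \eqref{eq:lip}, it is assumed that $|f(x)-f(y)|\le K|x-y|$ for all eigenvalues $x$ of $X$ and $y$ of $Y$. In \eqref{eq:klein}, $Y$ is invertible. In \eqref{eq:peierls}, $\phi$ is concave and the sum is over an orthonormal basis. If $\phi\ge0$ and $\phi(0)=0$, then \eqref{eq:peierls} also holds for finite rank operators on a separable space. We also use that the square root is operator monotone and that $X\circ Y\ge0$.

The next lemma is a form of Ky Fan's minimum principle.

\begin{lemma}\label{lem:schur}
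Let $X$ and $T$ be positive semi-definite, and let the diagonal entries of $T$ lie in $[1-\eta,1]$. Then for any $b>0$, the spectral projection $Q=\IND{X<b}$ satisfies
\begin{align*}
\Tr[Q(X-T\circ X)]\le\eta b\Tr Q.
\end{align*}
\end{lemma}
\begin{proof}
Let $Y=(b-X)Q$. Then $Y\ge0$ and $X\ge b-Y$, so $T\circ X\ge(1-\eta)b-T\circ Y$. Multiply by $Q$, take the trace, and use
$\Tr[Q(T\circ Y)]\le\Tr[T\circ Y]\le\Tr Y=b\Tr Q-\Tr[QX]$.
\end{proof}

\section{Information Theoretic Preliminaries}\label{sec:it}
Throughout the paper $\epsilon$ is fixed and
\begin{align*}
a:=1-\epsilon,\qquad\delta:=n^{-1/2}.
\end{align*}
We write $\av{O}{\psi}=\langle\psi|O|\psi\rangle$ for a unit vector $\psi$, and $\av{O}{\rho}=\Tr[\rho O]$ for a density operator $\rho$.

Let $\cA_n$ be the set of unit vectors that the sender is permitted to induce at the output of $n$ channel uses. A code consists of $\psi_1,\dots,\psi_M\in\cA_n$ and positive operators $\Lambda_m$ with $\sum_m\Lambda_m\le1$. Message $m$ is decoded correctly with probability $\alpha_m^{2}$, where $\alpha_m:=\av{\Lambda_m}{\psi_m}^{1/2}$.

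\begin{lemma}\label{lem:gram}
For any code there is a contraction $U$ with columns $u_1,\dots,u_M$ satisfying $\langle u_m|\psi_m\rangle=\alpha_m$. For any codewords with Gram matrix $\Gamma$ there is a decoder with $\alpha_m=(\sqrt\Gamma)_{mm}$.
\end{lemma}
\begin{proof}
Let $u_m=\Lambda_m\psi_m/\alpha_m$, with $u_m=0$ if $\alpha_m=0$. The Cauchy--Schwarz inequality gives $|u_m\rangle\langle u_m|\le\Lambda_m$, hence $UU^{*}\le1$. For the second claim, let $U\sqrt\Gamma$ be the polar decomposition of the operator with columns $\psi_m$, and let $\Lambda_m=|u_m\rangle\langle u_m|$. This is the square-root measurement.
\end{proof}

We define a concave function $\phi$ and two associated functions by
\begin{align}\label{eq:phi}
\phi(x):=2\sqrt{a^{2}+ax}-2a,\qquad
\kappa(u):=\frac{\phi(e^{u})}{e^{u}}=\frac{2}{1+\sqrt{1+e^{u}/a}},\qquad
g(u):=\phi'(e^{u})=\frac1{\sqrt{1+e^{u}/a}}.
\end{align}
We call a continuous non-increasing $f:\mathbb R\to[0,1]$ a \emph{step} if $|f(u)-\IND{u<0}|=O(e^{-|u|/2})$, and we put
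\begin{align*}
w_f:=\int\big(f(u)-\IND{u<0}\big)\,du.
\end{align*}
Both $\kappa$ and $g$ are steps, and $g\le\kappa$. With $r=\sqrt{1+e^{u}/a}$, an antiderivative of $\kappa$ is $\ln\frac{r-1}{r+1}-\frac2{r+1}$. It vanishes as $u\to\infty$ and equals $u-\ln(4ea)+o(1)$ as $u\to-\infty$. Thus
\begin{align}\label{eq:wkappa}
w_\kappa=\ln(4ea).
\end{align}

Let $\mu_n$ be a probability measure on $\cA_n$ whose average output $\varsigma_n:=\int|\psi\rangle\langle\psi|\,d\mu_n$ has trivial kernel. The function
\begin{align*}
F_n(M):=\tfrac1M\Tr\phi(M\varsigma_n)=\av{\kappa(\ln(M\varsigma_n))}{\varsigma_n}
\end{align*}
is continuous and strictly decreasing from $1$ to $0$ on $(0,\infty)$. Equation \eqref{eq:Mn} is the equation $F_n(M_n)=a$, so it has a unique positive solution. We put
\begin{align*}
\xi_n:=\ln(M_n\varsigma_n).
\end{align*}

\section{An Exact Characterization of the Optimal Code Size}\label{sec:general}
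In this section we assume that $M_n\to\infty$, and that there are sets $\cT_n\subset\cA_n$ of typical codewords, with $\mu_n(\cT_n)=1-o(\delta)$, for which the following hypotheses hold for large $n$.
\begin{itemize}
\item[(H1)] There is a constant $K$ such that $\av{\IND{u\le\xi_n\le u+1}}{\psi}\le K\delta$ for all $u\in\mathbb R$ and $\psi\in\cT_n$, and $\av{\IND{|\xi_n|\le K}}{\varsigma_n}\ge\delta$.
\item[(H2)] For every step $f$, $\sup_{\psi\in\cT_n}\av{f(\xi_n)}{\psi}\le\av{f(\xi_n)}{\varsigma_n}+o(\delta)$.
\item[(H3)] There are projections $\Pi_n$ of rank $o(M_n\delta^{2})$ and numbers $K_n\to\infty$ such that $\av{1-\Pi_n}{\psi}\le a-K_n\delta$ for all $\psi\in\cA_n\setminus\cT_n$.
\item[(H4)] There are positive semi-definite kernels $\tau_n$ on $\cT_n$ with diagonal values in $[1-o(1),1]$, and a constant $c>0$, with the following property. For each $L\in\mathbb R$ and $f=(1+e^{\xi_n+L})^{-1}$, there are operators $O_n$ and $D_n\ge0$ with $\sup_{\psi\in\cT_n}\av{D_n}{\psi}=o(\delta)$ such that
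\begin{align*}
\tau_n(\psi,\psi')\langle\psi|f|\psi'\rangle&=\langle\psi|O_n|\psi'\rangle\qquad\forall\psi,\psi'\in\cT_n,\\
O_n&\le(1+o(1))f-cf^{2}(1-f)+D_n.
\end{align*}
\end{itemize}
The operators in (H4) are needed only as quadratic forms on the linear span of $\cT_n$.

\begin{theorem}\label{thm:general}
Under (H1)--(H4), both $N(n,\epsilon)/M_n$ and $\overline N(n,\epsilon)/M_n$ converge to $1$.
\end{theorem}

Since $N\le\overline N$, it suffices to bound $N$ from below and $\overline N$ from above. Both proofs use a fixed $t>0$ and a cut-off $L\ge1$ that is sent to infinity after $n$. The letter $K$ denotes constants that depend on neither $n$ nor $L$. The terms $O(\cdot)$ and $o(\cdot)$ may depend on $L$.

We start with three consequences of the hypotheses. If $\rho$ is $\varsigma_n$ or a mixture of vectors in $\cT_n$, then by (H1) any function $f$ satisfies
\begin{align}\label{eq:spread}
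|\av{f(\xi_n)}{\rho}|\le K\delta\sum\nolimits_{j\in\mathbb Z}\sup\nolimits_{[j,j+1]}|f|.
\end{align}
Since $\kappa$ is continuous and strictly decreasing, the second part of (H1) gives a $c_t>0$ with
\begin{align}\label{eq:slope}
F_n(e^{-t}M_n)\ge a+c_t\delta,\qquad F_n(e^{t}M_n)\le a-c_t\delta.
\end{align}
Finally, for a step $f$ and $\psi\sim\mu_n$, the variable $\av{f(\xi_n)}{\psi}-\av{f(\xi_n)}{\varsigma_n}$ has mean zero, and its positive part has mean $o(\delta)$ by (H2). Hence
\begin{align}\label{eq:L1}
\EX\big|\av{f(\xi_n)}{\psi}-\av{f(\xi_n)}{\varsigma_n}\big|=o(\delta).
\end{align}

\subsection{Achievability via the Square-Root Measurement}
Let $M=\lfloor e^{-t}M_n\rfloor$ and draw the codewords independently from $\mu_n$. Let $\Psi$ be the operator with columns $\psi_m$, and put
\begin{align*}
\xi=\ln(M\varsigma_n),\qquad P_0=\IND{\xi<-L},\qquad P_1=\IND{|\xi|\le L},\qquad\Gamma_i=\Psi^{*}P_i\Psi.
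\end{align*}
The Gram matrix is at least $\Gamma_0+\Gamma_1$. By Lemma \ref{lem:gram} and operator monotonicity, the square-root measurement achieves
\begin{align}\label{eq:ach1}
\alpha_m^{2}\ge2\sqrt a\,\alpha_m-a\ge\big(2\sqrt a\sqrt{\Gamma_0+\Gamma_1}-a\big)_{mm}.
\end{align}

We first replace $\Gamma_0$ by $a$ under the square root. On $\cT_n$ we have $\av{P_0}{\psi}=\av{\kappa(\xi_n)}{\psi}+O(\delta)$ by \eqref{eq:spread}. Thus $\EX(\av{P_0}{\psi}-a)^{2}=o(\delta)$ by \eqref{eq:L1}. Each off-diagonal entry of $\Gamma_0$ has mean square modulus $\Tr[(P_0\varsigma_n)^{2}]$. Hence
\begin{align}\label{eq:ach2}
\EX\tr(\Gamma_0-a)^{2}\le\av{e^{\xi}P_0}{\varsigma_n}+o(\delta)\le Ke^{-L}\delta+o(\delta).
\end{align}
Let $X=\sqrt{a+\Gamma_1}-\sqrt a$ and $Y=\sqrt{\Gamma_0+\Gamma_1}-\sqrt{a+\Gamma_1}$. Then $2\sqrt aX=\phi(\Gamma_1)$, and expanding $(\sqrt a+X+Y)^{2}=\Gamma_0+\Gamma_1$ gives
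\begin{align}\label{eq:ach3}
2\sqrt a\sqrt{\Gamma_0+\Gamma_1}-a=\Gamma_0+\phi(\Gamma_1)-(XY+YX+Y^{2}).
\end{align}
We have $\EX\tr X^{2}\le\EX\tr\Gamma_1\le KL\delta$, and $\tr Y^{2}\le a^{-1}\tr(\Gamma_0-a)^{2}$ by \eqref{eq:lip}. Therefore \eqref{eq:ach2} and the Cauchy--Schwarz inequality give
\begin{align}\label{eq:ach4}
\tfrac1M\EX\|XY+YX+Y^{2}\|_1\le K\sqrt L\,e^{-L/2}\delta+o(\delta).
\end{align}

Next we evaluate the diagonal of $\phi(\Gamma_1)$. On the range of $P_1$, the operator $S=P_1\Psi\Psi^{*}P_1$ is a sum of $M$ independent terms and has mean $\overline S=e^{\xi}P_1$. Thus
\begin{align*}
\EX\|S-\overline S\|_2^{2}\le M\,\EX\av{P_1}{\psi}^{2}=o(M\delta),\qquad\|\overline S\|_2^{2}\le e^{L}M\av{P_1}{\varsigma_n}=O(M\delta).
\end{align*}
The function $k(x)=\phi(x)/x$ is Lipschitz on $[0,\infty)$, and $\phi(\Gamma_1)=\Psi^{*}P_1k(S)P_1\Psi$. By \eqref{eq:lip},
\begin{align}\label{eq:ach5}
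\EX\sum\nolimits_m\big|\phi(\Gamma_1)_{mm}-\av{\kappa(\xi)P_1}{\psi_m}\big|
\le\EX\Tr\big[S\,|k(S)-k(\overline S)|\big]
\le K\,\EX\big[\|S\|_2\|S-\overline S\|_2\big]=o(M\delta).
\end{align}

Now $P_0+\kappa(\xi)P_1\ge\kappa(\xi_n-t)-\kappa(\xi)\IND{\xi>L}$, and the last term has expectation at most $Ke^{-L/2}\delta$ in $\varsigma_n$. The trace norm of a matrix bounds the sum of the moduli of its diagonal entries. Hence \eqref{eq:ach1} and \eqref{eq:ach3}--\eqref{eq:ach5}, together with \eqref{eq:L1} for $f=\kappa(\cdot-t)$, give
\begin{align*}
\EX\,\tfrac1M\sum\nolimits_m\big(F_n(e^{-t}M_n)-\alpha_m^{2}\big)_+\le K\sqrt L\,e^{-L/2}\delta+o(\delta).
\end{align*}
The left side does not depend on $L$, so it is $o(\delta)$. By \eqref{eq:slope}, the expected fraction of messages with $\alpha_m^{2}\le a$ tends to zero. Deleting these messages from a suitable realization shows that $N(n,\epsilon)\ge(1-o(1))e^{-t}M_n$. Since $t>0$ is arbitrary, $\liminf N(n,\epsilon)/M_n\ge1$.

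\subsection{Converse via Schur Multiplication}
Suppose that $\overline N(n,\epsilon)\ge e^{2t}M_n$ for infinitely many $n$. We derive a contradiction along these $n$.

For a projection $P$ we have $\|P\Psi\|_1\le\sqrt{\Tr P}\,\|P\Psi\|_2$. By \eqref{eq:spread}, the rank of $\IND{u\le\xi_n<u+1}$ is at most $KM_ne^{-u}\delta$. Suppose that the columns of $\Psi$ are multiples of vectors in $\cT_n$ and that $\|\Psi\|_2^{2}\le KM_n$. Summing over unit intervals then gives
\begin{align}\label{eq:tail}
\|\IND{\xi_n\ge u}\Psi\|_1\le Ke^{-u/2}M_n\delta\qquad\forall u\in\mathbb R.
\end{align}

\emph{1) Removing atypical codewords.}
Keeping only the best messages does not decrease the average success probability. Thus there is a code of size $M'=\lceil e^{2t}M_n\rceil$ with $\sum_m\alpha_m^{2}\ge aM'$. Let $M''$ be the number of its atypical codewords. Put $P_m=\Pi_n$ for these, and $P_m=\IND{\xi_n\ge0}$ for the others. With $u_m$ from Lemma \ref{lem:gram} and $r_m=|\langle u_m|P_m|\psi_m\rangle|\le1$, we have
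\begin{align*}
\alpha_m^{2}\le\big(\|(1-P_m)\psi_m\|+r_m\big)^{2}\le\av{1-P_m}{\psi_m}+3r_m.
\end{align*}
The sum of $r_m$ over the atypical codewords is at most $\sqrt{M'\Tr\Pi_n}=o(M'\delta)$. The sum over the typical ones is $O(M'\delta)$ by \eqref{eq:tail}. Typical codewords also satisfy $\av{\IND{\xi_n<0}}{\psi}\le a+O(\delta)$, by \eqref{eq:spread} and (H2) for $f=\kappa$. Together with (H3), this gives
\begin{align*}
\sum_{\psi_m\notin\cT_n}\alpha_m^{2}\le(a-K_n\delta)M''+o(M'\delta),\qquad
\sum_{\psi_m\in\cT_n}\alpha_m^{2}\le a(M'-M'')+O(M'\delta).
\end{align*}
Adding these bounds shows that $M''=o(M')$. The first bound then shows that the typical codewords have average success probability at least $a-o(\delta)$. We keep the best $M=\lceil e^{t}M_n\rceil$ of them. Their average success probability is $P_c\ge a-o(\delta)$.

\emph{2) The weighted Gram matrix.}
From now on let $\Psi$ have the columns $\alpha_m\psi_m/\sqrt{P_c}$. Then $\rho=\frac1M\Psi\Psi^{*}$ is a mixture of vectors in $\cT_n$. Put $\xi=\xi_n+t$ and
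\begin{align*}
f_0(u)=\frac1{1+e^{u+L}},\qquad f_1(u)=(1-f_0(u))\IND{u\le L},\qquad\Gamma_i=\Psi^{*}f_i(\xi)\Psi.
\end{align*}
By Lemma \ref{lem:gram}, $M\sqrt{P_c}=\Tr[U^{*}\Psi]\le\|\Psi\|_1$. We split $\Psi$ into $(f_0+f_1)(\xi)\Psi$ and a remainder. The first part has trace norm at most $\Tr\sqrt{\Gamma_0+\Gamma_1}$, and the remainder is bounded by \eqref{eq:tail}. Hence
\begin{align}\label{eq:con1}
\sqrt{P_c}\le\tr\sqrt{\Gamma_0+\Gamma_1}+Ke^{-L/2}\delta.
\end{align}
By \eqref{eq:spread} and (H2), $\tr\Gamma_1=O(\delta)$ and $\tr(\Gamma_0+\Gamma_1)\le a+O(\delta)$. With \eqref{eq:con1}, this implies $\tr(\sqrt{\Gamma_0+\Gamma_1}-\sqrt a)^{2}=O(\delta)$. Then \eqref{eq:ps} gives $\tr(\sqrt{\Gamma_0}-\sqrt a)^{2}=O(\delta)$. For each fixed $\beta\in(0,a)$, the projection $Q=\IND{\Gamma_0<a-\beta}$ therefore satisfies
\begin{align}\label{eq:con2}
\tr Q=O(\delta).
\end{align}

\emph{3) The bottom of the spectrum of $\Gamma_0$ carries little of $\Gamma_1$.}
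Let $T$ be the matrix with entries $\tau_n(\psi_m,\psi_{m'})$. We have $cf_0^{2}(1-f_0)\ge c_Lf_1$, where $c_L=cf_0(L)^{2}>0$. Thus (H4), with $L+t$ in place of $L$, gives
\begin{align*}
c_L\Gamma_1\le\Gamma_0-T\circ\Gamma_0+o(1)\Gamma_0+\Psi^{*}D_n\Psi.
\end{align*}
We multiply by $Q$ and take the normalized trace. Lemma \ref{lem:schur}, the bound $\tr[Q\Gamma_0]\le\tr Q$, and \eqref{eq:con2} give
\begin{align}\label{eq:con3}
c_L\tr[Q\Gamma_1]\le o(1)\tr Q+\av{D_n}{\rho}=o(\delta).
\end{align}
Let $R=1-(1+\Gamma_1/a)^{-1/2}$, so that $0\le R\le\Gamma_1/(2a)$. Since $a-\Gamma_0\le\beta+aQ$, we have
\begin{align*}
\tr[R(a-\Gamma_0)]\le\tfrac{\beta}{2a}\tr\Gamma_1+\tfrac12\tr[Q\Gamma_1].
\end{align*}
As $\beta$ is arbitrary, \eqref{eq:con3} shows that $\tr[R(a-\Gamma_0)]\le o(\delta)$. On the other hand, \eqref{eq:klein} for $X=\Gamma_0+\Gamma_1$ and $Y=a+\Gamma_1$ reads
\begin{align*}
2\sqrt a\tr\sqrt{\Gamma_0+\Gamma_1}\le\tr\phi(\Gamma_1)+2a+\tr[(1-R)(\Gamma_0-a)].
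\end{align*}
Using \eqref{eq:con1} and $P_c\ge a-o(\delta)$, we conclude that
\begin{align}\label{eq:con4}
a\le\tr\Gamma_0+\tr\phi(\Gamma_1)+Ke^{-L/2}\delta+o(\delta).
\end{align}

\emph{4) Comparison with $\varsigma_n$.}
The non-zero eigenvalues of $\Gamma_1$ are those of $Mf_1(\xi)^{1/2}\rho f_1(\xi)^{1/2}$. We apply \eqref{eq:peierls} to this operator in an eigenbasis of $\xi$. For a basis vector with eigenvalue $u$, we use the tangent line
\begin{align*}
\phi(x)\le g(u)x+e^{u}\big(\kappa(u)-g(u)\big).
\end{align*}
Since $e^{\xi}\le M\varsigma_n$ and $f_0+f_1g\le g+f_0(1-g)$, we obtain
\begin{align*}
\tr\Gamma_0+\tr\phi(\Gamma_1)\le\av{g(\xi)}{\rho}+\av{\kappa(\xi)-g(\xi)}{\varsigma_n}+\av{f_0(\xi)(1-g(\xi))}{\rho}.
\end{align*}
By (H2), the first two terms add up to at most $F_n(e^{t}M_n)+o(\delta)$. The third is at most $Ke^{-L/2}\delta$ by \eqref{eq:spread}, because $f_0(u)(1-g(u))\le\min\{1,e^{-u-L}\}\min\{1,e^{u}/a\}$. Now \eqref{eq:slope} and \eqref{eq:con4} give
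\begin{align*}
c_t\delta\le Ke^{-L/2}\delta+o(\delta),
\end{align*}
which is false if $L$ is large enough. Hence $\limsup\overline N(n,\epsilon)/M_n\le1$, and Theorem \ref{thm:general} is proved.\hfill$\square$

\section{Channels with Linearly Independent Output States}\label{sec:finite}
Let a channel map the letters $x\in\{1,\dots,q\}$ to linearly independent unit vectors $\psi_x$, and take their span as the output space. We exclude the noiseless case of mutually orthogonal vectors. The set $\cA_n$ consists of the vectors $\psi_{x^n}=\psi_{x_1}\otimes\dots\otimes\psi_{x_n}$.

The mutual information $I(p)$ is the von Neumann entropy of $\sigma_p=\sum_xp(x)|\psi_x\rangle\langle\psi_x|$. Let $\overline p$ achieve the capacity $C$, and let $\sigma=\sigma_{\overline p}$ be the Shannon center. Recall that $\av{-\ln\sigma}{\psi_x}\le C$ for all $x$, with equality when $\overline p(x)>0$, see \cite{tt15,nc}. Thus $\sigma$ has rank $q$. It follows that $\overline p$ has full support and that equality holds for all $x$. As in \cite[Theorem 3]{nc}, Tops\o e's identity and Pinsker's inequality give a $\gamma>0$ with
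\begin{align}\label{eq:quad}
I(p)=C-D(\sigma_p\|\sigma)\le C-\gamma\|p-\overline p\|^{2}.
\end{align}
Here the bound holds for all $p$, because the linear map $p\mapsto\sigma_p$ is injective. We define
\begin{align}\label{eq:moments}
v(x):=\av{(\ln\sigma+C)^{2}}{\psi_x},\qquad V:=\av{(\ln\sigma+C)^{2}}{\sigma},\qquad V_3:=\av{(-\ln\sigma-C)^{3}}{\sigma}.
\end{align}
Then $V>0$, since $\sigma=1/q$ would force the $q$ vectors to be orthogonal. The matrix
\begin{align*}
J(x,x'):=\int_0^\infty\big|\langle\psi_x|(\sigma+s)^{-1}|\psi_{x'}\rangle\big|^{2}\,ds
\end{align*}
is the Gram matrix of the output density operators for the Bogoliubov--Kubo--Mori inner product, and $J-\mathbf 1\mathbf 1^{T}$ is the Fisher information matrix of \cite{nc}. The matrix $J$ is positive definite and satisfies $J\overline p=\mathbf 1$. Let
\begin{align}\label{eq:B}
B:=(v-V\mathbf 1)^{T}J^{-1}(v-V\mathbf 1),\qquad h:=\frac{z}{2\sqrt V}J^{-1}(v-V\mathbf 1),\qquad p_n:=\overline p+\delta h.
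\end{align}
Since $\mathbf 1^{T}J^{-1}=\overline p^{T}$, the entries of $h$ sum to zero. Thus $p_n$ is an input distribution for large $n$.

We call the channel \emph{balanced} if $\sigma$ has the same spectral distribution in all of the states $\psi_x$. This is so whenever a group of unitaries permutes the output density operators transitively, because $\sigma$ is then invariant. We call the channel \emph{non-lattice} if for every real $\omega\ne0$ there is an $x$ with $|\av{\sigma^{i\omega}}{\psi_x}|<1$.

\begin{theorem}\label{thm:finite}
Let the output states be linearly independent and not mutually orthogonal, and let the channel be balanced or non-lattice. Then for every $\epsilon\in(0,1)$, both $N(n,\epsilon)$ and $\overline N(n,\epsilon)$ are $(1+o(1))M_n$, where $M_n$ solves \eqref{eq:Mn} for $\varsigma_n=\sigma_{p_n}^{\otimes n}$. In the non-lattice case, both satisfy \eqref{eq:main}.
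\end{theorem}

To prove the theorem, we let $\mu_n$ draw the letters independently from $p_n$, and we let $\cT_n$ consist of the codewords whose type $\nu$ satisfies $\|\nu-\overline p\|\le n^{-1/3}$. Hoeffding's inequality gives $\mu_n(\cT_n)=1-o(\delta)$. It remains to verify (H1)--(H4) and to evaluate $M_n$.

\subsection{Typical Codewords}
In the state $\psi_{x^n}$, the observable $-\ln\varsigma_n$ is distributed as a sum $Z$ of $n$ independent, uniformly bounded variables. Its mean $m_\nu$ and its variance $s_\nu^{2}$ are linear in the type $\nu$, and we extend them linearly to all distributions $\nu$. We claim that, uniformly on $\cT_n$,
\begin{align}\label{eq:saddle}
m_\nu+zs_\nu=nC+z\sqrt{nV}+\frac{B}{8V}z^{2}+o(1).
\end{align}
By the formula for the derivative of the matrix logarithm, the summand for the letter $x$ has mean $C-\delta(Jh)(x)+O(\delta^{2})$ and variance $v(x)+O(\delta)$. Taylor expansion also gives
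\begin{align*}
I(p_n)=C-\tfrac{\delta^{2}}2h^{T}Jh+O(\delta^{3}),\qquad
\Tr[\sigma_{p_n}(\ln\sigma_{p_n}+C)^{2}]=V+\delta h^{T}v+O(\delta^{2}).
\end{align*}
The first expansion is that of \cite[Lemma 5]{nc}. In the second, the remaining first-order term $2\delta\sum_xh(x)\av{\ln\sigma+C}{\psi_x}$ vanishes. The second expression differs from $s_{p_n}^{2}/n$ by $O(\delta^{2})$. Writing $\nu=p_n+d$, where $\|d\|=O(n^{-1/3})$ and $\mathbf 1^{T}d=0$, we get
\begin{align*}
m_\nu=nC-\tfrac12h^{T}Jh-\sqrt n\,d^{T}Jh+o(1),\qquad
s_\nu=\sqrt{nV}+\frac{h^{T}v+\sqrt n\,d^{T}v}{2\sqrt V}+o(1).
\end{align*}
By \eqref{eq:B}, the terms containing $d$ cancel in $m_\nu+zs_\nu$, and \eqref{eq:saddle} follows.

The Berry--Esseen theorem and \eqref{eq:saddle} give, uniformly in $u$ and on $\cT_n$,
\begin{align}\label{eq:BE}
\PX\big[Z\le nC+z\sqrt{nV}+u\big]=\Phi(z+u/s_\nu)+O(\delta).
\end{align}
Any step can be written as $f(u)=\PX[W\ge u]$, where $W$ is independent of $Z$, has mean $w_f$, and has exponential tails. Then
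\begin{align}\label{eq:W}
\av{f(\ln(M\varsigma_n))}{\psi_{x^n}}=\PX[Z\ge\ln M-W].
\end{align}
Taking $f=\kappa$, using \eqref{eq:BE}, and averaging over $\mu_n$, we find that
\begin{align}\label{eq:rough}
\ln M_n=nC+z\sqrt{nV}+O(1).
\end{align}
Both parts of (H1) follow from \eqref{eq:BE} and \eqref{eq:rough}.

If the channel is balanced, then $h=0$ and the law of $Z$ does not depend on the codeword. Thus (H2) holds.

Suppose that the channel is non-lattice. Every letter occurs a positive fraction of the time in a typical codeword. By continuity and compactness, $|\EX e^{i\omega Z}|$ is exponentially small in $n$, uniformly on $\cT_n$ and for $\omega$ in any compact set not containing $0$. The third cumulant of $Z$ is $n(V_3+o(1))$. Let
\begin{align*}
\ell_n:=nC+z\sqrt{nV}+\frac{V_3}{6V}(z^{2}-1)+\frac B{8V}z^{2}.
\end{align*}
The Edgeworth expansion \eqref{eq:edgeworth} in the Appendix and \eqref{eq:saddle} give
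\begin{align*}
\PX[Z\le\ell_n+u]=\epsilon+\frac{\Phi'(z)}{\sqrt{nV}}\,u+(1+u^{2})\,o(\delta)
\end{align*}
uniformly in $u$. By \eqref{eq:W}, whenever $\ln M=\ell_n+O(1)$ we have, uniformly on $\cT_n$,
\begin{align}\label{eq:step}
\av{f(\ln(M\varsigma_n))}{\psi_{x^n}}=a+\frac{\Phi'(z)}{\sqrt{nV}}\,(\ell_n+w_f-\ln M)+o(\delta).
\end{align}
The right side does not depend on the codeword, which proves (H2). Taking $f=\kappa$ and using \eqref{eq:wkappa} gives $\ln M_n=\ell_n+\ln(4ea)+o(1)$, which is the right side of \eqref{eq:main}.

\subsection{Atypical Codewords}
For each type $\nu$, consider the eigenvectors of $\sigma_\nu^{\otimes n}$ with eigenvalue at least $n^{q+2}/M_n$. Let $\Pi_n$ project onto the span of all of these vectors. There are at most $(n+1)^{q}$ types, so the rank of $\Pi_n$ is $O(M_n/n^{2})$. A codeword of type $\nu$ satisfies
\begin{align}\label{eq:far}
\av{1-\Pi_n}{\psi_{x^n}}\le\PX\big[Z'>\ln M_n-(q+2)\ln n\big],
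\end{align}
where $Z'$ has the law of $-\ln\sigma_\nu^{\otimes n}$ in the state $\psi_{x^n}$. Let $r=\|\nu-\overline p\|>n^{-1/3}$. By \eqref{eq:quad}, the mean $nI(\nu)$ of $Z'$ is at most $nC-\gamma nr^{2}$. Its variance is at most $n\Tr[\sigma_\nu\ln^{2}\sigma_\nu]=O(n)$.

Fix a small $r_0>0$. If $r\ge r_0$, then \eqref{eq:far} is $O(1/n)$ by Chebyshev's inequality. If $r<r_0$, then the summands of $Z'$ are uniformly bounded and its standard deviation is $s'=\sqrt{nV}+O(r\sqrt n)$. By \eqref{eq:rough}, for large $n$ the threshold in \eqref{eq:far} exceeds $\EX Z'+zs'$ by at least
\begin{align*}
\gamma nr^{2}-O(r\sqrt n+\ln n)\ge\tfrac\gamma2n^{1/3}.
\end{align*}
The Berry--Esseen theorem now gives (H3), with $K_n$ proportional to $n^{1/3}$.

\subsection{The Schur Multiplier}
Let $\tau_n$ be the fraction of positions at which two codewords agree. This kernel is positive semi-definite and has unit diagonal.

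Write $\sigma_{p_n}=\sum_y\lambda_y|y\rangle\langle y|$. The $q$ vectors $e_x=\sqrt{p_n(x)}\,\sigma_{p_n}^{-1/2}\psi_x$ resolve the identity in dimension $q$, so they form an orthonormal basis. This is the essential use of linear independence. It implies that the operators
\begin{align*}
A_{y'}:=\lambda_{y'}\sum\nolimits_x|\langle y'|e_x\rangle|^{2}\,\sigma_{p_n}^{-1/2}|e_x\rangle\langle e_x|\sigma_{p_n}^{-1/2}
\end{align*}
satisfy
\begin{align}\label{eq:A}
\langle\psi_x|A_{y'}|\psi_{x'}\rangle=\IND{x=x'}\langle\psi_x|y'\rangle\langle y'|\psi_{x'}\rangle.
\end{align}

Let $f(u)=(1+e^{u+L})^{-1}$. Let $\xi^{(j)}$ be $\xi_n$ with the term $\ln\sigma_{p_n}$ of position $j$ removed, and let a subscript $j$ denote action on that position. Then $f(\xi_n)=\sum_{y'}|y'\rangle\langle y'|_j\otimes f(\xi^{(j)}+\ln\lambda_{y'})$. By \eqref{eq:A}, multiplying the matrix elements of $f(\xi_n)$ between codewords by $\IND{x_j=x'_j}$ gives the matrix elements of
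\begin{align*}
\sum_{y'}(A_{y'})_j\otimes f(\xi^{(j)}+\ln\lambda_{y'})=\sum_{y,y'}f\Big(\xi_n+\ln\frac{\lambda_{y'}}{\lambda_y}\Big)\big(|y\rangle\langle y|A_{y'}\big)_j.
\end{align*}
Averaging over $j$ shows that the identity in (H4) holds for the self-adjoint operator
\begin{align*}
O_n=\sum_{y,y'}f\Big(\xi_n+\ln\frac{\lambda_{y'}}{\lambda_y}\Big)G_{yy'},\qquad
G_{yy'}:=\frac1n\sum_{j=1}^{n}\big(|y\rangle\langle y|A_{y'}\big)_j.
\end{align*}
On typical codewords, $G_{yy'}$ is close to the scalar
\begin{align*}
\pi(y,y'):=\Tr\big[\sigma_{p_n}|y\rangle\langle y|A_{y'}\big]=\lambda_{y'}b(y,y'),\qquad
b(y,y'):=\sum\nolimits_x|\langle y|e_x\rangle|^{2}|\langle y'|e_x\rangle|^{2}.
\end{align*}
Indeed, since $\psi_{x^n}$ is a product vector,
\begin{align}\label{eq:lln}
\big\|(G_{yy'}-\pi(y,y'))\psi_{x^n}\big\|^{2}=O\big(\|\nu-p_n\|^{2}+1/n\big)=O(n^{-2/3}).
\end{align}

The matrix $b$ is symmetric and doubly stochastic. Hence $\pi$ is a probability distribution, and under $\pi$ the uniformly bounded variable $Y=\lambda_y/\lambda_{y'}$ has mean $1$. Its variance is at least $\sum_{y,y'}b(y,y')(\lambda_y-\lambda_{y'})^{2}$, which is twice the sum of the variances of $\sigma_{p_n}$ in the states $e_x$. This sum has a positive limit, because otherwise every $\psi_x$ would be an eigenvector of $\sigma$ and $V$ would vanish. With $r=e^{-u-L}$, the identity $\EX Y=1$ gives
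\begin{align}\label{eq:super}
f(u)-\EX f(u-\ln Y)=\frac r{1+r}-\EX\frac{rY}{1+rY}=\EX\frac{r^{2}(Y-1)^{2}}{(1+r)^{2}(1+rY)}\ge cf(u)^{2}(1-f(u))
\end{align}
for a $c>0$ that does not depend on $n$, $u$, or $L$.

Finally, $O_n-\EX f(\xi_n-\ln Y)=f(\xi_n)^{1/2}H$, where
\begin{align*}
H=\sum_{y,y'}f(\xi_n)^{-1/2}f\Big(\xi_n+\ln\frac{\lambda_{y'}}{\lambda_y}\Big)\big(G_{yy'}-\pi(y,y')\big).
\end{align*}
Since $f(u+u')\le e^{|u'|}f(u)$, \eqref{eq:lln} gives $\av{H^{*}H}{\psi}=O(n^{-2/3})$ on $\cT_n$. The operator $f(\xi_n)^{1/2}H$ is self-adjoint, so
\begin{align*}
f(\xi_n)^{1/2}H\le n^{-1/12}f(\xi_n)+n^{1/12}H^{*}H.
\end{align*}
Together with \eqref{eq:super}, this proves (H4) with $D_n=n^{1/12}H^{*}H$. Theorem \ref{thm:finite} now follows from Theorem \ref{thm:general}.\hfill$\square$

\subsection{Examples and Comparison with the Meta-Converse}
\begin{example}
Two pure states can always be exchanged by a unitary, so every binary pure-state channel is balanced. If $|\langle\psi_1|\psi_2\rangle|=1-2s$ with $0<s<\frac12$, then the optimal code size is asymptotic to the positive solution $M$ of
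\begin{align*}
\sum_{k=0}^{n}\binom nk\left(\sqrt{1+\frac{Ms^{k}(1-s)^{n-k}}{1-\epsilon}}-1\right)=\frac M2.
\end{align*}
For binary phase-shift keying with $E$ received photons per use, $1-2s=e^{-2E}$. More generally, finitely many distinct coherent states are linearly independent, and $q$-ary phase-shift keying is balanced. The eigenvalues of its Shannon center are the probabilities of the residues modulo $q$ of a Poisson variable with mean $E$.
\end{example}

\begin{remark}
For $q\ge3$, almost every choice of $q$ linearly independent unit vectors is non-lattice.
\end{remark}
\begin{proof}
Almost surely no two of the vectors are orthogonal. If such a channel is not non-lattice, then all $\psi_x$ are eigenvectors of some $\sigma^{i\omega}$ with $\omega\neq0$, and their eigenvalues coincide. Thus $\sigma^{i\omega}$ is a scalar. Three eigenvalues of $\sigma$ then satisfy $(\lambda_1/\lambda_2)^{k}-(\lambda_1/\lambda_3)^{l}=0$ for some integers $(k,l)\ne(0,0)$.

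The linearly independent $q$-tuples form a connected real analytic manifold. By the implicit function theorem, $\sigma$ is analytic on it, because $J$ is positive definite. For fixed $(k,l)$, the product of the above expression over all ordered triples is therefore analytic. It does not vanish identically, because the channels $\psi_x=\sum_y\sqrt{\lambda_y}e^{2\pi ixy/q}|y\rangle$ realize every positive spectrum. Hence its zero set is null.
\end{proof}

The meta-converse \cite{ppv,wr,mw} bounds $\overline N(n,\epsilon)$ by $N_{\rm mc}(n,\epsilon):=\sup_\mu\inf_\rho1/\beta(\mu,\rho)$. Here $\mu$ is a distribution on $\cA_n$, $\rho$ is a density operator, and $\beta(\mu,\rho)$ is the least value of $\EX_\mu\av{T_\psi}{\rho}$ over tests $0\le T_\psi\le1$ with $\EX_\mu\av{T_\psi}{\psi}\ge a$.

\begin{remark}
In the non-lattice case, $\liminf N_{\rm mc}(n,\epsilon)/\overline N(n,\epsilon)\ge e^{2}/4$.
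\end{remark}
\begin{proof}
Let $\theta(u)=\min\{1,\sqrt a\,e^{-u/2}\}$. The step $f=2\theta-\theta^{2}$ has $w_f=\ln a+3$. Fix $t>0$, let $\ln M=\ell_n+\ln a+3-t$, and put $\Theta=\theta(\ln(M\varsigma_n))$. Let $\mu$ be $\mu_n$ conditioned on $\cT_n$, and let $T_\psi$ project onto $\Theta\psi$. By \eqref{eq:step}, for large $n$ and $\psi\in\cT_n$,
\begin{align*}
\av{T_\psi}{\psi}=\frac{\av{\Theta}{\psi}^{2}}{\av{\Theta^{2}}{\psi}}\ge\av{2\Theta-\Theta^{2}}{\psi}\ge a,
\qquad\av{\Theta^{2}}{\psi}=a+o(1).
\end{align*}
Hence $\EX_\mu T_\psi\le(1+o(1))\Theta^{2}\varsigma_n/a\le(1+o(1))/M$, and $N_{\rm mc}(n,\epsilon)\ge(1-o(1))M$. Compare with \eqref{eq:main} and let $t\downarrow0$.
\end{proof}

\section{Coherent States Under an Energy Constraint}\label{sec:boson}
The pure-loss bosonic channel maps coherent states to attenuated coherent states, and coherent states achieve its capacity \cite{giovannetti}. Let $\cA_n$ consist of all $n$-mode coherent states $|\zeta\rangle$ with $\zeta\in\mathbb C^{n}$ and $\|\zeta\|^{2}\le nE$, where $E>0$ is the permitted number of received photons per mode. This is the quantum counterpart of Shannon's problem for the Gaussian channel \cite{shannon59}. Put
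\begin{align*}
\pi_k:=e^{-nE}\frac{(nE)^{k}}{k!},\qquad d_k:=\binom{n+k-1}{k},\qquad\lambda:=\ln\Big(1+\frac1E\Big).
\end{align*}

\begin{theorem}\label{thm:boson}
For coherent-state codes with the above constraint and every $\epsilon\in(0,1)$, both $N(n,\epsilon)$ and $\overline N(n,\epsilon)$ are $(1+o(1))M_n$, where $M_n>0$ solves
\begin{align}\label{eq:boson}
\sum_{k\ge0}d_k\left(\sqrt{1+\frac{M_n\pi_k}{(1-\epsilon)d_k}}-1\right)=\frac{M_n}2.
\end{align}
Furthermore, $\ln M_n=n\big(\ln(1+E)+E\lambda\big)+z\lambda\sqrt{nE}+O(1)$.
\end{theorem}
\begin{proof}
Let $P_k$ project onto the $k$-photon subspace, which has dimension $d_k$. Then
\begin{align}\label{eq:coherent}
\langle\zeta|P_k|\zeta'\rangle=e^{-(\|\zeta\|^{2}+\|\zeta'\|^{2})/2}\,\frac{(\zeta^{*}\zeta')^{k}}{k!}.
\end{align}
Let $\mu_n$ be uniform on the sphere $\|\zeta\|^{2}=nE$. The $k$-photon subspaces carry inequivalent irreducible representations of the unitary group, so $\varsigma_n=\sum_k(\pi_k/d_k)P_k$. Thus \eqref{eq:boson} is \eqref{eq:Mn}. The eigenvalues $u_k=\ln(M_n\pi_k/d_k)$ of $\xi_n$ satisfy
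\begin{align}\label{eq:spacing}
u_{k-1}-u_k=\ln\frac{n+k-1}{nE}.
\end{align}

Let $\cT_n$ consist of the codewords with $\|\zeta\|^{2}\ge nE-n^{1/3}$, and call $k$ central if $|k-nE|\le n^{2/3}$. For central $k$, the spacing \eqref{eq:spacing} is $\lambda+o(1)$. The photon number of $|\zeta\rangle$ is Poisson with mean $\|\zeta\|^{2}$. On $\cT_n$ each of its values has probability $O(\delta)$, and the non-central values contribute $o(\delta)$ to both its total probability and its mean. This proves the first part of (H1).

The same facts show that $F_n(d_k/\pi_k)=\sum_{j\ge k}\pi_j+O(\delta)$ for central $k$. By the Berry--Esseen theorem and the monotonicity of $F_n$,
\begin{align*}
\ln M_n=\ln(d_{k_*}/\pi_{k_*})+O(1),\qquad k_*:=\lfloor nE+z\sqrt{nE}\rfloor.
\end{align*}
Stirling's formula gives the stated expansion of $\ln M_n$. It also gives the second part of (H1), because $\pi_k\sim\Phi'(z)/\sqrt{nE}$ when $k-k_*$ is bounded.

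For a step $f$, the sequence $f(u_k)$ is non-decreasing over the central range. Poisson laws are stochastically increasing in their mean, so (H2) holds.

For (H3), let $\Pi_n=\sum_{k\le k_*-n^{1/4}}P_k$. We have $d_{k_*}=O(M_n)$, and $d_{k-1}/d_k=k/(n+k-1)\le e^{-\lambda/2}$ for $k\le k_*$ and large $n$. Thus $\Pi_n$ has rank $o(M_n\delta^{2})$. For an atypical codeword, $\av{1-\Pi_n}{\zeta}$ is at most the probability that a Poisson variable with mean $nE-n^{1/3}$ exceeds $k_*-n^{1/4}$. The Berry--Esseen theorem gives (H3), with $K_n$ proportional to $n^{1/3}$.

For (H4), let $\tau_n(\zeta,\zeta')=\zeta^{*}\zeta'/(nE)$. This kernel is positive semi-definite, and its diagonal lies in $[1-o(1),1]$ on $\cT_n$. With $f(u)=(1+e^{u+L})^{-1}$, \eqref{eq:coherent} shows that the identity in (H4) holds for
\begin{align*}
O_n=\sum\nolimits_{k\ge1}\frac k{nE}f(u_{k-1})P_k.
\end{align*}
For central $k$ we have $k/(nE)=1+o(1)$, and by \eqref{eq:spacing}
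\begin{align*}
f(u_{k-1})\le f(u_k+\lambda/2)\le f(u_k)-(1-e^{-\lambda/2})f(u_k)(1-f(u_k)).
\end{align*}
Hence (H4) holds, with $D_n$ equal to the sum of $\frac k{nE}P_k$ over the non-central $k$. Theorem \ref{thm:general} completes the proof.
\end{proof}

\section{Discussion}\label{sec:discussion}
Theorems \ref{thm:finite} and \ref{thm:boson} determine the optimal code size, and not only its logarithm, to leading order. For the channels they cover, the maximum and the average error criteria are asymptotically equivalent. Moreover, no choice of codebook and measurement gains even a constant factor over an expurgated random code with the square-root measurement. The local behavior of the mutual information studied in \cite{nc} enters twice: its quadratic decay removes the atypical codewords, and its Hessian determines both the optimal ensemble $p_n$ and the term $Bz^{2}/(8V)$ in \eqref{eq:main}.

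Several cases remain open. Among channels with linearly independent states, we have not treated those that are neither balanced nor non-lattice, because we have not verified (H2) for them. For general linearly dependent states, the operators in \eqref{eq:A} do not exist and a replacement for the kernel $\tau_n$ is needed. Theorem \ref{thm:boson} concerns coherent-state codewords only, and its converse says nothing about other input states. Finally, our argument uses the purity of the outputs throughout. It does not determine the constant term for mixed-state channels, and in particular for noisy classical channels.

\appendix[The Edgeworth Expansion]
We use Esseen's expansion for triangular arrays, and recall the argument of \cite[\S XVI.4]{feller} to make its uniformity clear. Let $Z$ be a sum of $n$ independent, uniformly bounded variables with mean $m$, variance $s^{2}\ge cn$, and third cumulant $c_3$. Suppose that $|\EX e^{i\omega Z}|=o(\delta)$ uniformly on each set $\omega_0\le|\omega|\le\omega_1$ with $\omega_0>0$. Then, uniformly in $y$,
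\begin{align}\label{eq:edgeworth}
\PX[Z\le m+sy]=\Phi(y)+\frac{c_3}{6s^{3}}(1-y^{2})\Phi'(y)+o(\delta).
\end{align}
Indeed, the smoothing inequality \cite[\S XVI.3]{feller} bounds the error by
\begin{align*}
K\int_{-\omega_1}^{\omega_1}\Big|\EX e^{i\omega(Z-m)}-e^{-s^{2}\omega^{2}/2}\Big(1+\frac{c_3(i\omega)^{3}}6\Big)\Big|\frac{d\omega}{|\omega|}+\frac{K\delta}{\omega_1}.
\end{align*}
For a small fixed $\omega_0$ and $|\omega|\le\omega_0$, the cumulant expansion bounds the difference in the integrand by $K(n\omega^{4}+n^{2}\omega^{6})e^{-cn\omega^{2}/4}$. This range contributes $O(1/n)$. The rest of the integral is $o(\delta)$ by hypothesis. Since $\omega_1$ is arbitrary, \eqref{eq:edgeworth} follows.

\end{document}
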